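\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\m{\operatorname{m}}
\def\d{\mathrm{d}}
\def\dlog{\operatorname{dlog}}
\def\Im{\operatorname{Im}}
\def\ii{\mathrm{i}}
\def\e{\mathrm{e}}
\def\odd{\mathrm{odd}}
\renewcommand{\arraystretch}{1.4}

\begin{document}

\title{Boyd's Mahler measure conjecture in conductors $2^ap^b$ with $p\le 13$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyd and Rodriguez-Villegas conjectured that the Mahler measure of
$k+x+1/x+y+1/y$ is a rational multiple of an elliptic $L$-value whenever $k^2$
is an integer. We prove this for every integer $k^2$ for which the conductor has
the form $2^ap^b$ with $p\le13$, and also for $k^2=15$ and $17$. This adds
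fifteen explicit evaluations to the sixteen in the literature. In particular, the
theorem of Lal\'{\i}n and Rogers on $k=2$ and $k=8$ extends to every integer $k^2$
in the same geometric isogeny class.
\end{abstract}

\section{History and introduction}

This paper is about the special values of
\[
m(k)=\m\left(k+x+\frac1x+y+\frac1y\right),
\]
where the Mahler measure $\m(P)$ is the mean of $\log|P|$ over the torus
$|x|=|y|=1$. The number $m(k)$ depends only on $t=k^2$. For $t\ne0,16$, the zero
set of the polynomial is birational over $\mathbb{Q}(k)$ to the elliptic curve
\[
E_t:\quad Y^2=X^3+t(t-8)X^2+16t^2X .
\]
Deninger \cite{De} connected such Mahler measures with Beilinson's conjectures.
Boyd \cite{Bo}, for integral $k$, and Rodriguez-Villegas \cite{RV}, for all
integers $t\neq0,16$, conjectured that
\begin{equation}\label{boyd}
m(\sqrt t)=r_t\,L'(E_t,0),\qquad r_t\in\mathbb{Q}^\times .
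\end{equation}

The cases $t=8,32,-16$ have complex multiplication and go back to \cite{RV}.
Lal\'{\i}n and Rogers \cite{LR} obtained $r_4=1$ and $r_{64}=4$ by relating the
four parameters $t=-2,4,18,64$ of conductor $24$, and Rogers and Zudilin
\cite{RZ1} gave a direct evaluation of the $L$-value involved. The cases
$t=-9,1,25,256$ follow from work of Lal\'{\i}n \cite{La} and of Rogers and
Zudilin \cite{RZ2}. Mellit \cite{Me} and Zudilin \cite{Zu} settled $t=-4,-1,2$,
and Brunault \cite{Br2} settled $t=9,144$; see also \cite{LSZ} for $t=9$. These
sixteen are the only proved cases that we know of in the literature. Recent
accounts of the conjecture, with numerical tables, are in \cite{ABLR} and
\cite{Ro}.

We prove the conjecture for a complete range of conductors.

\begin{theorem}\label{main}
Let $t\ne0,16$ be an integer. If the conductor of $E_t$ has the form $2^ap^b$,
where $a,b\geq0$ and $p\le13$ is prime, then Eq.~\eqref{boyd} holds. In
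particular, it holds whenever $E_t$ is isogenous over $\overline{\mathbb{Q}}$ to
an elliptic curve of conductor $24$.
\end{theorem}

This is a consequence of the following evaluations. We write $\chi_a$ for the
Kronecker character of discriminant $a$, so that $\chi_1=1$. We use the newforms
\begin{align*}
f_{15}&=q-q^2-q^3-\cdots,& f_{17}&=q-q^2-q^4-\cdots,& f_{24}&=q-q^3-2q^5+\cdots,\\
f_{40}&=q+q^5-4q^7-\cdots,& f_{56}&=q+2q^5-q^7-\cdots,& f_{96}&=q+q^3+2q^5-\cdots
\end{align*}
of weight two, indexed by their levels.

\begin{theorem}\label{explicit}
Eq.~\eqref{boyd} holds for the fifteen values of $t$ below, with the stated
$r_t$. The table also shows the conductor $N$ and the newform of $E_t$.
\[
\begin{array}{|r|r|l|r||r|r|l|r|}
\hline
t&N&\text{newform}&r_t&t&N&\text{newform}&r_t\\ \hline
-128&192&f_{24}\otimes\chi_{-8}&1/2&15&225&f_{15}\otimes\chi_{-15}&1/4\\
-112&784&f_{56}\otimes\chi_{28}&1/8&17&289&f_{17}\otimes\chi_{17}&-1/4\\
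-64&80&f_{40}\otimes\chi_{-4}&1&20&200&f_{40}\otimes\chi_{5}&1/4\\
-48&144&f_{24}\otimes\chi_{12}&1/2&24&288&f_{96}\otimes\chi_{-3}&-1/4\\
-32&192&f_{96}\otimes\chi_{8}&-1/2&48&288&f_{96}\otimes\chi_{12}&1/4\\
-8&96&f_{96}\otimes\chi_{-4}&1/2&80&400&f_{40}\otimes\chi_{-20}&-1/4\\
12&72&f_{24}\otimes\chi_{-3}&1/2&128&448&f_{56}\otimes\chi_{8}&-1/4\\
14&392&f_{56}\otimes\chi_{-7}&-1/8&&&&\\ \hline
\end{array}
\]
\end{theorem}

The conjecture for general $t$ is not proved here, and none of these fifteen
values of $t$ is a square.

The method of \cite{Zu,Br2} parametrizes the coordinates $x$ and $y$ by modular
units. Instead we use modular units $u,v$ on a double cover of an isogenous
curve, and the cover may be ramified. We compute their regulator twice. In
Section \ref{geom} we deform $u,v$ in an algebraic family, where a Jacobian
determinant identifies the regulator with a Mahler measure. Differentiation in a
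parameter was used for similar purposes in \cite{RZ1,BZ,LSZ}. In Section
\ref{modular} we express the same regulator through $L$-values by the
Rankin--Selberg method, following Beilinson \cite{Be} and Brunault \cite{Br1}.
The twists in Theorem \ref{explicit} come from the characters of the Eisenstein
series $\dlog v$.

\section{Mahler measures and regulators}\label{geom}

\subsection{The regulator of a pair}

Let $C$ be a complex curve of genus one with a holomorphic differential
$\omega\neq0$. A \emph{pair} on $C$ consists of two nonzero algebraic functions
$u,v$ such that continuation along any loop either fixes both or inverts both.
The forms
\[
\eta(u,v)=\log|u|\,\d\arg v-\log|v|\,\d\arg u,\qquad
\Theta(u,v)=\dlog u\wedge\dlog v
\]
are then single-valued. The same definitions apply on a surface, and
$\d\eta=\Im\Theta$. The regulator of the pair is
\[
\langle u,v\rangle=-\frac1{2\pi}\int_C\omega\wedge\eta(u,v).
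\]
It is invariant under translations of $C$. It is multiplied by $d$ when the pair
and $\omega$ are pulled back by an isogeny of degree $d$. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_C\omega\wedge\d F=0
\end{equation}
if $F$ is smooth outside a finite set and is $O(\log^2r)$ at distance $r$ from
that set.

Most of our pairs arise as follows. Let $C$ be the curve $y^2=P(Z)$, with
$\omega=\d Z/y$. Let $U,V\in\mathbb{C}(Z)$ satisfy $(U^2-4)(V^2-4)=PS^2$ for some
$S\in\mathbb{C}(Z)^\times$. Then
\begin{equation}\label{UV}
u+\frac1u=U,\qquad v+\frac1v=V,\qquad
\left(u-\frac1u\right)\left(v-\frac1v\right)=Sy
\end{equation}
defines a pair on $C$. Changing the sign of $S$ changes the sign of the regulator.

The basic example is attached to an ordered triple $e=(e_1,e_2,e_3)$ of distinct
numbers. Let $C_e$ be the curve $Y^2=\prod(X-e_j)$ with $\omega=\d X/Y$, and put
\[
t(e)=16\,\frac{e_1-e_2}{e_1-e_3},\qquad W=4\,\frac{X-e_1}{e_3-e_1}.
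\]
The \emph{standard pair} $(a,b)$ on $C_e$ is given by
\[
a+2+\frac1a=W,\qquad b+2+\frac1b=\frac{t(e)}W .
\]
If $e$ depends on a parameter $s$, then differentiation gives
\begin{equation}\label{alpha}
\Theta(a,b)=\pm\alpha(e)\,\omega\wedge\d s,\qquad
\alpha(e)=\sqrt{e_1-e_2}\;\frac{\d\log t(e)}{\d s}.
\end{equation}
If $e$ is real, the period lattice of $\omega$ is rectangular. Let $\Omega(e)$ be
its real generator when $e_1>e_2$, and its imaginary generator when $e_1<e_2$.
Define, up to sign,
\[
M(e)=m\big(\sqrt{t(e)}\big)\,\Omega(e).
\]

\begin{lemma}\label{standard}
If $e$ is real, then $\langle a,b\rangle=\pm2M(e)$.
\end{lemma}

\begin{proof}
The statement is invariant under real affine changes of $X$, so we take
$e=(0,t/4,4)$ and $W=X$. Let $I=(0,t/4)$ if $0<t<16$, and let $I=(0,4)$
otherwise. Let $I'$ be the other bounded interval between consecutive roots. The
cycles $\delta,\delta'$ above $I,I'$ form a basis of $H_1(C_e,\mathbb{Z})$, and
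$\int_{\delta'}\omega=\pm\Omega(e)$.

The substitution $a=xy$, $b=x/y$ turns $(a+2+1/a)(b+2+1/b)-t$ into
$(x+1/x+y+1/y)^2-t$, so this polynomial has Mahler measure $2m(\sqrt t)$. On its
zero set, the conditions $|a|=1$ and $|b|\ne1$ hold exactly over $I$, apart from
endpoints. Jensen's formula in $b$ therefore gives
$\int_\delta\eta(a,b)=\pm4\pi m(\sqrt t)$. Over $I'$, the functions $a,b$ are both
real or both of modulus one, so $\int_{\delta'}\eta(a,b)=0$. The closed form
$\eta(a,b)$ has no residues, since each of $a,b$ equals $-1$ at the zeros and
poles of the other. Riemann's bilinear relation and Eq.~\eqref{stokes} now give
the result.
\end{proof}

\subsection{Regulators in families}

The next lemma is a form of the well-known rigidity of the regulator.

\begin{lemma}\label{rigid}
Let $(C_s,\omega)$ be an algebraic family of elliptic curves over a connected
curve $B$, with non-constant $j$-invariant. Let $(u_i,v_i)$ be pairs on the total
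space, and suppose that $\sum c_i\Theta(u_i,v_i)=0$ with $c_i\in\mathbb{R}$. Then
$\sum c_i\langle u_i,v_i\rangle=0$ on every smooth fibre that is not a zero, polar
or branch curve of one of the $u_i,v_i$.
\end{lemma}

\begin{proof}
Let $\mathcal S\to\overline B$ be a smooth projective model of the family. The form
$\eta=\sum c_i\eta(u_i,v_i)$ is closed on a Zariski open set $\mathcal U$ which
meets the given fibre. Its residues along the components of
$\mathcal S\setminus\mathcal U$ form a real divisor whose class in
$H^2(\mathcal S,\mathbb{R})$ is zero. By the $\partial\bar\partial$-lemma there is
a real pluriharmonic function $\phi$ on $\mathcal U$, with logarithmic
singularities, such that $\d^c\phi$ has the same residues. Hence the class of
$\eta-\d^c\phi$ comes from $H^1(\mathcal S,\mathbb{R})$. As $j$ is not constant,
this group equals $H^1(\overline B,\mathbb{R})$.

On the fibre we thus have $\eta=\d^c\phi+\d F$. Both $\eta$ and $\d^c\phi$ are
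$O(|\log r|/r)$ near their singularities, so $F=O(\log^2r)$. Since
$\omega\wedge\d^c\phi$ is a constant multiple of $\omega\wedge\d\phi$, the lemma
follows from Eq.~\eqref{stokes}.
\end{proof}

We apply this to seven families of the form \eqref{UV}. The parameter is $s$,
and $h,\mu,\beta,\gamma$ are constants. We abbreviate
\[
\Phi(Z)=\frac{2Z(Z-2-s)^2}{s^2}-2,\qquad Q(Z)=Z^2-\beta Z+\gamma .
\]
In the first three families, $U$ is obtained from $V$ by replacing $s$ with $-s$.
\begin{align*}
&\text{I.}&&P=(Z^2-2Z+s^2)^2-4s^2Z^2,\qquad V=\frac{2(Z-1-s)}{\sqrt{1+2s}}.\\
&\text{II.}&&P=\big((Z-s)^2-h^2\big)\big((Z+s)^2-h^2\big),\qquad
 V=2\,\frac{(Z-s)(Z-\mu)-h^2}{h(s-\mu)}.\\
&\text{III.}&&P=(Z^2-2Z+s^2)^2-4s^2Z^2,\qquad V=\Phi(Z).\\
&\text{IV.}&&P=Z(Z-2)\big((Z-1)^2-s^2\big),\qquad
 U=\frac{2Z(Z-1+s)}{1+s}-2,\qquad V=\frac{2(1+s)}Z.\\
&\text{V.}&&P=(Z^2-1)(Z^2-s^2),\qquad
 U=2-\frac{2(Z-1)\big((3+s)Z-s^2-s-2\big)}{(1-s)^2},\\
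&&&V=\frac{2(1-s)^2(Z+1)(Z+s)}{(s^2+2s+5)(Z-1)^2}-2.\\
&\text{VI.}&&P=Z(Z-2)(s^2-2Z),\qquad U=\Phi(Z),\qquad V=\Phi(s^2/Z).\\
&\text{VII.}&&P=Q(Z/s)Q(sZ),\qquad
 U=\frac{4Z/s-2\beta}{\sqrt{\beta^2-4\gamma}},\qquad
 V=\frac{4\gamma/(sZ)-2\beta}{\sqrt{\beta^2-4\gamma}}.
\end{align*}
In families I--VI, put $R=\langle u,v\rangle$. In family VII we fix the signs at
the point at infinity with $y\sim Z^2$: there $u$ has a pole and
$\dlog v\sim-(\sqrt\gamma/s)\,\d Z/Z^2$. The parameters $s$ and $1/s$ give two
pairs on the same curve, and we put
$R=\langle u_s,v_s\rangle-\langle u_{1/s},v_{1/s}\rangle$.

\begin{proposition}\label{families}
Suppose that $P$ has distinct roots, that $U$ and $V$ are defined, and that the
triples in the relevant row below are real. Then $R$ has the value shown, up to
the sign of each term. The columns $\kappa$ and $d$ are explained in the proof.
{\small
\[
\begin{array}{|l|l|c|l|}
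\hline
&\kappa&d&R\\ \hline
\mathrm{I}&(2Z-4s^2)/(1-4s^2)&2&\frac12M(0,-16s^2,-4)\\
\mathrm{II}&2-4\mu Z/(\mu^2-s^2)&1&M(0,-4s^2,-4h^2)\\
\mathrm{II}'&\text{as for II}&2&\sum_\pm 2M\big(4(s\pm h)^2,0,4(s\mp h)^2\big)\\
\mathrm{III}&4&2&2M(0,-16s^2,-4)\\
\mathrm{IV}&\ii&2&M(0,4s^2,4)\\
\mathrm{V}&\ii+8\ii Z/(s^2+2s+5)&2&M(0,4s^2,4)\\
\mathrm{VI}&4-4/s&1&4M(0,-s^2,-4)+2M(0,-4,-s^2)\\
\mathrm{VII}&2\sqrt\gamma\,(1+s^{-2})&1&2M\big(0,-\gamma(s-1/s)^2,4\gamma-\beta^2\big)\\
\hline
\end{array}
\]}%
Row $\mathrm{II}'$ is a second formula for family $\mathrm{II}$.
\end{proposition}

\begin{proof}
By Eq.~\eqref{UV}, we have $\Theta(u,v)=\kappa\,\omega\wedge\d s$ with
\[
\kappa=\frac1S\left(\frac{\partial U}{\partial Z}\frac{\partial V}{\partial s}
-\frac{\partial U}{\partial s}\frac{\partial V}{\partial Z}\right).
\]
The table lists this function, up to sign. In family VII the two pairs give
$-2\sqrt\gamma/s^2$ and $2\sqrt\gamma$, and the table lists the difference.

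We pass freely to finite covers of the $s$-line. Averaging over a finite group of
translations preserves $R$ and $\omega\wedge\d s$, so we may replace $\kappa$ by
such an average $\bar\kappa$. In II and V the translation $(Z,y)\mapsto(-Z,-y)$
gives $\bar\kappa=2$ and $\bar\kappa=\ii$. In I and III, the function
$Z'=Z+s^2/Z$ defines an isogeny of degree two onto
\begin{equation}\label{quartic}
y'^2=(Z'^2-4s^2)\big((Z'-2)^2-4s^2\big),
\end{equation}
with $\d Z'/y'=\omega$. This curve has the translation $(Z',y')\mapsto(2-Z',-y')$.
Thus $Z$ has average $1/2$ over a group of four translations, and $\bar\kappa=1$
in family I. In the other families we take $\bar\kappa=\kappa$.

Next we map $C$ to $C_e$, for the triples $e$ in the table, by an isogeny of
degree $d$ which pulls $\d X/Y$ back to $\omega$. Recall that the curve
$y^2=\prod_{j=1}^4(Z-z_j)$ with $\d Z/y$ is isomorphic to $C_e$ with $\d X/Y$,
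where, up to order and a common additive constant,
\[
e=(-z_1z_2-z_3z_4,\ -z_1z_3-z_2z_4,\ -z_1z_4-z_2z_3).
\]
We apply this to $C$ in II and VII, and to the curve \eqref{quartic} in I and III.
We take $X=4Z^2$ in II$'$ and V, $X=4(Z-1)^2$ in IV, and $X=-2Z$ in VI.

Up to sign, the values of $\alpha(e)$ in the eight rows are
\[
8;\quad 4;\quad 2(s\mp h)/s;\quad 8;\quad 4\ii;\quad 4\ii;\quad
2\text{ and }4/s;\quad 2\sqrt\gamma\,(1+s^{-2}).
\]
In each row, therefore, $\bar\kappa=\sum c_e\alpha(e)$ with rational $c_e$.
Eq.~\eqref{alpha} and Lemma \ref{rigid} express $R$ through the pulled-back
standard pairs. By Lemma \ref{standard} we obtain $R=\sum\pm2dc_eM(e)$, which is
the last column.
\end{proof}

\subsection{A pair for $m(8\ii)$}

One case needs an explicit transfer in $K_2$, of the kind described in \cite{RT}.

\begin{proposition}\label{sporadic}
Let $P=Z^4-12Z^2+16$, $U=\frac12(Z+2)(Z-2)^2-2$ and $V=Z^2+2Z-2$. Then
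$R=\langle u,v\rangle$ equals $\pm2M(64,0,80)$.
\end{proposition}

\begin{proof}
Put $\xi=(u-1)/(u+1)$ and $\xi'=(v-1)/(v+1)$. Then $\rho=\xi'/\xi$ and
$w=(1+\rho)/(1-\rho)$ are rational functions on $C$. For
$\epsilon,\epsilon'=\pm1$ and $\sigma=\epsilon\epsilon'$ we have
\[
\frac{\sigma\rho(1+\epsilon\xi)}{\sigma\rho-1}+\frac{1+\epsilon'\xi'}{1-\sigma\rho}=1 .
\]
For any function $z$, the form $\eta(z,1-z)$ is the differential of a bounded
function, the Bloch--Wigner dilogarithm of $z$. Add the four resulting relations
with the signs $\sigma$, and use also $z=\pm\rho$. This gives
$\langle u,v\rangle=\langle(1-\xi'^2)/(1-\xi^2),w\rangle$. With $Z'=Z+4/Z$, the
first entry equals $(U+2)/(V+2)=(Z'-4)/2$. Hence $R=\langle Z'-4,w\rangle$.

Differentiation gives $\dlog w=\pm r(Z)\,\omega$, where
\[
r(Z)=\frac{2Z^3-16Z^2+8Z+16}{Z^2-6Z+4},\qquad r(Z)+r(4/Z)=2Z'.
\]
Define $a$ by $a+2+1/a=Z'^2-16$, so that $\dlog a=\pm2Z'\omega$. The involution
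$\iota(Z,y)=(4/Z,4y/Z^2)$ fixes $Z'$ and changes the sign of $\omega$. Therefore
$w/(w\circ\iota)$ is a constant times $a^{\pm1}$, and
$2R=\pm\langle Z'-4,a\rangle$. The translation $(Z,y)\mapsto(-Z,-y)$ changes the
signs of $Z'$ and $\dlog a$. It follows that $4R=\pm\langle a,b\rangle$, where
$b=(4-Z')/(4+Z')$.

Finally, $(a+2+1/a)(b+2+1/b)=-64$. So $(a,b)$ is the pull-back of the standard
pair on $C_{(64,0,80)}$ under the isogeny $X=4Z'^2$, which has degree four. The
result follows from Lemma \ref{standard}.
\end{proof}

\section{Regulators and $q$-series}\label{modular}

\subsection{Unfolding the regulator}

Write $q=\e^{2\pi\ii\tau}$ and $D=q\,\d/\d q$. Let $\Gamma$ be a Fuchsian group of
genus zero, commensurable with $PSL_2(\mathbb{Z})$, in which the stabilizer
$\Gamma_\infty$ of $\infty$ is generated by $\tau\mapsto\tau+1$. Let $Z(\tau)$ be a
Hauptmodul for $\Gamma$ with its pole at $\infty$.

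\begin{proposition}\label{unfold}
Let $(u,v)$ be as in Eq.~\eqref{UV}, where $U$ is a polynomial of degree $n\geq1$.
Suppose that $f=DZ/y=\sum a_\nu q^\nu$ is a cusp form of weight two, and that
$g=D\log v=\sum b_\nu q^\nu$ is a holomorphic modular form of weight two. The
exponents $\nu$ may be half-integers, and we use the branch on which $u$ has a
pole at $\infty$. Then
\[
\langle u,v\rangle=-n\sum_{\nu>0}\frac{a_\nu\overline{b_\nu}}{\nu^{w}}\,\bigg|_{w=2},
\]
where the value at $w=2$ is taken by analytic continuation.
\end{proposition}

\begin{proof}
The hypotheses show that $y$ and $v-1/v$ are single-valued on the upper
half-plane $\mathbb H$. By Eq.~\eqref{UV}, so is $u$, and it has no zeros or
poles there. We have $u(\sigma\tau)=u(\tau)^{\psi(\sigma)}$ for a quadratic
character $\psi$ of $\Gamma$. This character is trivial on $\Gamma_\infty$. It is
not trivial on $\Gamma$, because $U^2-4$ is not a square. The Eisenstein series
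\[
\mathcal E(\tau,w)=\sum_{\sigma\in\Gamma_\infty\backslash\Gamma}
\psi(\sigma)\Im(\sigma\tau)^w
\]
is therefore regular at $w=1$ (see \cite{He}). Its value there is harmonic, equals
$\Im\tau+O(1)$ at $\infty$, and is bounded at the other cusps. Thus
$\log|u|-2\pi n\,\mathcal E(\tau,1)$ is a bounded harmonic function on
$\ker\psi\backslash\mathbb H$. It is constant, and since it transforms by $\psi$,
it is zero.

By Eq.~\eqref{stokes} with $F=\log|u|\log|v|$, we may replace
$\omega\wedge\eta(u,v)$ with $\ii\log|u|\,\omega\wedge\overline{\dlog v}$. Since $C$
covers the $Z$-line twice, we obtain
\[
\langle u,v\rangle=-8\pi\int_{\Gamma\backslash\mathbb H}\log|u|\,f\bar g
=-16\pi^2n\int_{\Gamma\backslash\mathbb H}\mathcal E(\tau,1)\,f\bar g,
\]
with respect to Euclidean area. Unfolding $\mathcal E(\tau,w-1)$ gives
$\sum a_\nu\overline{b_\nu}\int_0^\infty\e^{-4\pi\nu r}r^{w-1}\d r$. We continue
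this identity to $w=2$.
\end{proof}

We will use the Eisenstein series
\[
G_{a,b}=c_{a,b}+\sum_{j\ge1}\bigg(\sum_{d\mid j}d\,\chi_a(d)\chi_b(j/d)\bigg)q^j,
\]
where $c_{a,1}=\frac12L(\chi_a,-1)$ and $c_{a,b}=0$ for $b\ne1$. Suppose that $f$
is a newform of level $N$ with trivial character, and $g=G_{a,b}$. Then Rankin's
identity \cite[Lemma 1]{Sh} gives
\begin{equation}\label{rankin}
\sum_{j\geq1}\frac{a_jb_j}{j^w}\,\bigg|_{w=2}
=\frac{L(f\otimes\chi_a,1)\,L(f\otimes\chi_b,2)}{L^{(Nab)}(\chi_a\chi_b,2)}.
\end{equation}
The superscript removes the Euler factors at the primes dividing $Nab$. The twists
are taken coefficientwise, and those retained below are all newforms. If $p\mid N$,
replacing $g(\tau)$ with $g(\tau)-pg(p\tau)$ multiplies the value by $1-a_p/p$.
The denominators are obtained from $\zeta(2)=\pi^2/6$ and
$L(\chi_a,2)=-2\pi^2a^{-3/2}L(\chi_a,-1)$, where
\[
-L(\chi_a,-1)=\tfrac25,\ 1,\ 2,\ 4,\ 6,\ 8\qquad\text{for }a=5,\ 8,\ 12,\ 17,\ 24,\ 28 .
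\]

\subsection{Modular members of the families}

Put $[d]=q^{d/24}\prod_{j\ge1}(1-q^{dj})$. Let $T_{17}=q^{-1}+7q+14q^2+\cdots$ be
the Hauptmodul of the Fricke group $\Gamma_0(17)^+$, and let
\begin{gather*}
T_{12}=\frac{[12]^8}{[6]^4[24]^4},\qquad
T_{15}=\frac{[3]^2}{[15]^2},\qquad
T_{20}=\frac{[4]^4[20]^4}{[2]^2[8]^2[10]^2[40]^2},\qquad
T_{24}=\frac{[1][6]^3[8][12]^3}{[2][3]^3[4][24]^3},\\
T_{28}=\frac{[1][7]}{[4][28]}+1,\qquad
T_{56}=\frac{[2][4][14][28]}{[1][7][8][56]},\qquad
J=A+\frac3A,\quad\text{where }A=\frac{[4][8]}{[12][24]}.
\end{gather*}
Up to additive constants, these seven functions are the Hauptmoduln 12J, 15D, 20D,
24C, 28C, 56A and 24G of Conway and Norton \cite{CN}. The first and third have been
translated by $1/4$ and rescaled. For $c=1,2$, define $T_c=q^{-1}+\cdots$ by
$T_c+c/T_c=J$. We also set
\begin{align*}
H_{12}&=2\ii\big(G_{-4,-4}(\tau)+6G_{-4,-4}(3\tau)+9G_{-4,-4}(9\tau)\big),\\
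H_{15}&=\sqrt5\,\big(G_{1,5}(\tau)-3G_{1,5}(3\tau)-9G_{1,5}(9\tau)\big),\\
H_{20}^\pm&=\ii\big(G_{-20,-4}\pm\sqrt5\,G_{-4,-20}\big),\\
H_8^\pm&=G_{8,1}\pm2\sqrt2\,G_{1,8},\\
K&=2G_{1,1}^\odd+\tfrac12\Big(\sum_{j\in\mathbb{Z}}(-1)^jq^{4j^2}\Big)^4,\\
K_1^\pm&=\big(G_{12,1}\pm\sqrt3\,G_{1,12}\big)^\odd
 -2\big(G_{12,1}\pm2\sqrt3\,G_{1,12}\big)\big(4\tau+\tfrac12\big),\\
K_2&=\big(\sqrt3\,G_{1,12}+\ii G_{-3,-4}\big)^\odd
 -2\big(G_{12,1}+\sqrt{-3}\,G_{-4,-3}\big)\big(4\tau+\tfrac12\big).
\end{align*}
The superscript ``odd'' keeps only the odd powers of $q$. We abbreviate
$f_N^*=f_N\otimes\chi_{-4}$.

\begin{lemma}\label{identities}
The functions $T_1$ and $T_2$ are Hauptmoduln. In each row below, the forms
$f=DZ/y$ and $g=D\log v$ are as shown, up to sign. In family VII the parameters are
$(\beta,\gamma,s)$, and the upper and lower signs give $g$ for $s$ and $1/s$
respectively. In family II the parameters are $(s,h,\mu)$, and elsewhere the
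parameter is $s$.
{\footnotesize
\[
\begin{array}{|r|l|l|l|l|}
\hline
t&\text{family, parameters}&Z&f&g\\ \hline
17&\mathrm{I},\ \pm\sqrt{17}/8&\frac{2T_{17}+9}8&4f_{17}
 &\frac12(G_{17,1}\mp\sqrt{17}\,G_{1,17})\\
14&\mathrm{II}',\ \big(\frac{-1-\sqrt{-7}}2,\frac{1-\sqrt{-7}}2,0\big)&T_{28}&f_{56}
 &\frac12(G_{28,1}+\sqrt{-7}\,G_{-4,-7})\\
24&\mathrm{II},\ (\pm\sqrt3,\sqrt2,1)&T_1&f_{96}^*&K_1^\pm\\
48&\mathrm{II},\ (\sqrt3,1,\ii)&T_2&f_{96}&K_2\\
128&\mathrm{III},\ \pm\sqrt2&T_{56}&f_{56}&H_8^\pm(\tau)-7H_8^\pm(7\tau)\\
-128&\mathrm{III},\ \sqrt{-2}&-T_{24}&f_{24}&G_{24,1}+2\sqrt{-2}\,G_{-3,-8}\\
80&\mathrm{IV},\ \pm\sqrt5&T_{20}&f_{40}(\tau)+2f_{40}(2\tau)&H_{20}^\pm\\
-48&\mathrm{IV},\ \sqrt{-3}&T_{12}&\sum_{d\mid6}d\,f_{24}(d\tau)&H_{12}(\tau-\frac13)\\
-112&\mathrm{V},\ \sqrt{-7}&T_{28}&f_{56}&\ii G_{-7,-4}+\sqrt7\,G_{1,28}\\
-8,-32&\mathrm{VI},\ \sqrt{-2}&-T_{24}&f_{96}(\frac\tau2)/\sqrt2
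 &(\ii G_{-24,-4}+\sqrt2\,G_{12,8})(\frac\tau2)\\
12&\mathrm{VII},\ (0,-4,\e^{2\pi\ii/3})&T_{12}&f_{24}^*(\tau)-3f_{24}^*(3\tau)
 &H_{12}(\tau\mp\frac13)\\
15&\mathrm{VII},\ (2,5,\e^{2\pi\ii/3})&T_{15}&f_{15}(\tau)+3f_{15}(3\tau)
 &H_{15}(\tau\mp\frac13)\\
20&\mathrm{VII},\ \big(0,4,\ii\frac{1+\sqrt5}2\big)&T_{20}&f_{40}^*&H_{20}^\mp\\
-64&\text{Proposition \ref{sporadic}}&T_{20}&f_{40}^*&K(\tau)-5K(5\tau)\\ \hline
\end{array}
\]}
\end{lemma}

\begin{proof}
The assertions reduce to finite comparisons of $q$-expansions. The first are the
identities
\begin{equation}\label{level96}
(DA/A)^2=(f_{96}^*)^2(J^2-4)=f_{96}^2(J^2-8)
\end{equation}
on $\Gamma_0(96)$. They show that $T_c=\frac12\big(J+\sqrt{J^2-4c}\big)$ is a
function on $X_0(96)$. It is then a Hauptmodul for a subgroup of index two in the
group of $J$. The rows of the table amount to
\begin{equation}\label{check}
f^2P(Z)=(DZ)^2,\qquad g^2(V^2-4)=(DV)^2 .
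\end{equation}
After cancellation, the second identity reads $g^2R_1(Z)=R_2(Z)(DZ)^2$, with
polynomials $R_1,R_2$ of degrees at most $6$ and $2$.

In row VI, replace $\tau$ by $2\tau$. In every case the difference of the two
sides is then a meromorphic form of weight four on $\Gamma_0(N)$, where $N$ is one
of $17,24,45,56,80,96,144$. This group has index at most $288$, and $Z$ and $J$
have degree at most $16$ on $X_0(N)$. So the difference has at most $96$ poles. By
the valence formula, it is zero as soon as it is $O(q^{193})$. The expansions
required for Eqs.~\eqref{level96} and \eqref{check} are mechanical, and we do not
print them. For example, in the row $t=128$ they begin
\begin{align*}
Z&=q^{-1}+1+q+2q^2+q^3+\cdots,\\
v&=q^{-3}\big(1-(1+2s)q+4q^2+(5-2s)q^3+(3-8s)q^4+\cdots\big),\\
-D\log v&=3+(1+2s)q+(1+4s)q^2+(4s-2)q^3+(1+8s)q^4+\cdots .
\end{align*}
In family VII, the signs of the two forms $g$ are fixed by their leading
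coefficients $\sqrt\gamma/s$ and $\sqrt\gamma\,s$.
\end{proof}

\subsection{The fifteen evaluations}

\begin{proof}[Proof of Theorem \ref{explicit}]
In each row of Lemma \ref{identities} the function $U$ is a polynomial. So
Proposition \ref{unfold} evaluates $R$ as a Dirichlet series, while Proposition
\ref{families} or \ref{sporadic} evaluates it through $M(e)$, with $t(e)=t$. For
$t=14$ there is a second term with $t(e)=2$. We isolate one part $g_0$ of $g$, in
one of four ways.

\begin{enumerate}
\item For $t=17,24,80,128$, both signs of $s$ give the same value
of $|R|$. Up to a common factor $1$ or $\ii$, the Dirichlet series has the
value $x_1\pm x_2$, where $x_1,x_2$ are real and $x_2$ comes from the part of $g$
that changes sign. Hence $x_1x_2=0$. The table below shows that $x_2\ne0$, so
$x_1=0$.

\item For $t=-128,-112,-48,-32,-8,14,48$, the form $f$ has real coefficients.
We compare real parts if $\Omega(e)$ is real, which happens for
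$t=-112,-48,-32,48$, and imaginary parts otherwise. This also separates the two
terms in rows II$'$ and VI.

\item For $t=12,15,20$, we let $g_0$ be the difference of the two forms $g$, in
accordance with the definition of $R$.

\item For $t=-64$, we keep the odd powers of $q$, as $f$ contains no others.
\end{enumerate}

For $t=-48,12,15$ we use $\sin(2\pi j/3)=\frac{\sqrt3}2\chi_{-3}(j)$. Terms of $f$
or $g_0$ whose exponents do not occur in the other series may be dropped. In every
case, Eq.~\eqref{rankin} then yields
\begin{equation}\label{final}
\lambda\,m(\sqrt t)\,\Omega=\frac{c}{\pi^2}\,L(F,1)\,L(E_t,2),
\qquad\Omega=|\Omega(e)|,
\end{equation}
with the following data. We list $g_0$ up to a factor $\pm1$ or $\pm\ii$ and up to
terms that do not contribute.
{\small
\[
\begin{array}{|r|l|c|c|l|c|c|}
\hline
t&g_0&\lambda&c&F&\Omega\approx&L(F,1)/\Omega\\ \hline
17&\frac12\sqrt{17}\,G_{1,17}&1/2&289/4&f_{17}&3.094&1/8\\
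14&\frac12\sqrt7\,G_{-4,-7}&2&49/2&f_{56}^*&1.148&1\\
24&\sqrt3\,G_{1,12}&1&36&f_{96}^*&2.002&1/2\\
48&\sqrt3\,G_{1,12}&1&36&f_{96}&2.343&1/2\\
128&2\sqrt2\,\big(G_{1,8}(\tau)-7G_{1,8}(7\tau)\big)&2&112&f_{56}&1.749&1/2\\
-128&2\sqrt2\,G_{-3,-8}&2&48\sqrt3&f_{24}\otimes\chi_{-3}&1.686&1/\sqrt3\\
80&\sqrt5\,G_{-4,-20}&1&50&f_{40}^*&2.019&1/2\\
-48&\sqrt3\,G_{12,12}&1&18\sqrt3&f_{24}\otimes\chi_{12}&2.157&1/\sqrt3\\
-112&\sqrt7\,G_{1,28}&1&49&f_{56}&1.749&1/2\\
-8&G_{-24,-4}(\tau/2)&4&48\sqrt3&f_{96}\otimes\chi_{-24}&2.831&1/\sqrt3\\
-32&\sqrt2\,G_{12,8}(\tau/2)&2&48\sqrt6&f_{96}\otimes\chi_{12}&3.313&1/\sqrt6\\
12&2\sqrt3\,G_{12,12}&2&18\sqrt3&f_{24}\otimes\chi_{-3}&1.686&1/\sqrt3\\
15&\sqrt{15}\,G_{-3,-15}&2&225\sqrt3/8&f_{15}\otimes\chi_{-3}&1.596&1/\sqrt3\\
20&2\sqrt5\,G_{-4,-20}&2&50&f_{40}&1.484&1/2\\
-64&2\big(G_{1,1}^\odd(\tau)-5G_{1,1}^\odd(5\tau)\big)&2&40&f_{40}^*&1.009&1\\ \hline
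\end{array}
\]}%
For instance, when $t=128$ we have $n=3$ and $a_7=-1$, so
\[
\frac c{\pi^2}=3\cdot2\sqrt2\cdot\frac87\cdot\frac{49}{48}\cdot\frac{16}{\sqrt2\,\pi^2}
=\frac{112}{\pi^2}.
\]

All the newforms involved have level below $1000$. Cremona's tables \cite{Cr} give
their elliptic curves, their root numbers, and the exact ratio of $L(F,1)$ to the
real period. These tables identify the newform of $E_t$ as in Theorem
\ref{explicit}. They also give the last column, since $C_e$ is a quadratic twist of
a curve in the isogeny class of $F$.

Eq.~\eqref{final} now expresses $m(\sqrt t)$ as an explicit rational multiple of
$L(E_t,2)/\pi^2$. For example, $m(8\sqrt2)=28L(E_{128},2)/\pi^2$. The functional
equation gives $L'(E_t,0)=\pm NL(E_t,2)/(4\pi^2)$, where the sign is the root
number. Among our fifteen values, it is negative exactly for
$t=-32,14,17,24,80,128$. This yields the stated numbers $r_t$.
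\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $j$-invariant of $E_t$ is $(t^2-16t+16)^3/(t(t-16))$. An odd prime dividing
$t(t-16)$ divides its denominator, and hence the conductor. So the hypothesis
implies that $t(t-16)=\pm2^{a'}p^{b'}$. The same is true, with $p=3$, if $E_t$ is
geometrically isogenous to a curve of conductor $24$, since such a curve has
potentially good reduction at every prime greater than $3$.

Divide $t$, $16-t$ and $16$ by their greatest common divisor and take absolute
values. We obtain three pairwise coprime integers, one of which is the sum of the
other two. They must be $1$, a power of $2$, and a power of an odd prime $p\le13$.
The powers of these primes that are adjacent to a power of $2$ are $1,3,5,7,9$.
This leaves the following $23$ parameters.
\[
\begin{array}{|c|l||c|l|}
\hline
\text{triple}&t&\text{triple}&t\\ \hline
1,1,2&-16,\ 8,\ 32&1,4,5&-64,\ -4,\ 20,\ 80\\
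1,2,3&-32,\ -8,\ 24,\ 48&1,7,8&-112,\ 2,\ 14,\ 128\\
1,3,4&-48,\ 4,\ 12,\ 64&1,8,9&-128,\ -2,\ 18,\ 144\\ \hline
\end{array}
\]
The ten values $-16,-4,-2,2,4,8,18,32,64,144$ are among the known cases recalled in
the introduction. Theorem \ref{explicit} covers the other thirteen.
\end{proof}

\section{Conclusion}

We have evaluated $m(k)$ by comparing it, inside an algebraic family, with the
regulator of two modular units on a double cover. Each evaluation needs a
Hauptmodul whose special values fit one of the families. For that reason the
argument gives finitely many cases, and it does not reach Eq.~\eqref{boyd} for all
$t$. The first prime beyond Theorem \ref{main} is $p=17$, where the parameters are
$t=-256,-1,17,272$. The value $-1$ is treated in \cite{Zu}, and $17$ is treated above.

\medskip
\noindent\textbf{Open Problem:} Prove Eq.~\eqref{boyd} for $t=-256$ and $t=272$.

\end{document}
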